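\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{hyperref}

\title[Ribbon structures: a short proof]{A short proof of the classification of ribbon structures of the Drinfeld center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\one}{\mathds{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\act}{\triangleright}
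\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bbeta}{\boldsymbol{\beta}}

\begin{document}

\begin{abstract}
  Shimizu proved that the ribbon structures of the Drinfeld center of a finite tensor category correspond to the square roots of its Radford object. We give a short proof of this theorem. One computation, starting from the definition, evaluates the Radford isomorphism at any object that has a half-braiding. It replaces the Nakayama functor, the relative modular object and the Radford isomorphism of the center. The classification of pivotal structures on which the theorem rests is also reproved, from the double centralizer theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal{B}$ be a rigid monoidal category with a braiding $c$. A \emph{ribbon structure} of $\mathcal{B}$ is a natural automorphism $\theta$ of the identity functor such that
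\begin{equation}
  \label{eq:twist}
  \theta_{X \otimes Y} = (\theta_X \otimes \theta_Y) \circ c_{Y,X} \circ c_{X,Y}
  \quad \text{and} \quad
  \theta_{X^*} = (\theta_X)^*
\end{equation}
for all objects $X$ and $Y$. The Drinfeld center $\Z(\C)$ of a finite tensor category $\C$ is rigid and braided, but it may have no ribbon structure. When $\C$ is the representation category of a finite-dimensional Hopf algebra, Kauffman and Radford \cite{KR93} described all ribbon structures of $\Z(\C)$ by square roots of the distinguished grouplike elements.

Shimizu \cite[Theorem 5.4]{Shi23b} extended this description to every $\C$. The distinguished invertible object $D$ and the Radford isomorphism $\delta_V : D \otimes V \to V^{****} \otimes D$ of Etingof, Nikshych and Ostrik \cite{ENO04} form the \emph{Radford object} $\bD = (D, \delta)$. Shimizu's theorem says that an explicit map $\Theta$ matches the square roots of $\bD$ with those pivotal structures of $\Z(\C)$ that come from ribbon structures (Theorem~\ref{thm:main} below). The purpose of this paper is to give a short proof of it.

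The proof in \cite{Shi23b} goes through the Radford object of $\Z(\C)$. It first identifies $\delta$ with an isomorphism coming from the Nakayama functor of \cite{FSS20}, and deduces how Radford objects behave under perfect tensor functors. It then computes the relative modular object of the forgetful functor $\Z(\C) \to \C$. Finally, it applies the unimodularity of $\Z(\C)$ and the formula for the Radford isomorphism of a braided category \cite[Theorem 8.10.7]{EGNO15}. The bijectivity of $\Theta$ is taken from \cite{Shi23a}, where it is proved with Hopf comonads. M\"uller and Woike \cite{MW}, also working with Nakayama functors, have since extended the spherical case to Grothendieck--Verdier duality for pivotal $\C$. We do not know of a second proof of the full classification.

Our proof uses none of these steps. Its core is the identity
\begin{equation}
  \label{eq:intro}
  \delta_X \circ \sigma_X(D) = \big( (u_{X^*}^*)^{-1} \circ u_X \big) \otimes \id_D
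  \qquad \big( (X, \sigma_X) \in \Z(\C) \big),
\end{equation}
where $u$ is the Drinfeld isomorphism of $\Z(\C)$ and $\delta$ is the Radford isomorphism of $\C$ itself. We verify it directly, by the reasoning which shows that the Nakayama automorphism of a Frobenius algebra fixes the center. We also give a short proof that $\Theta$ is bijective. Besides elementary facts on duals and braidings, we use only the results of \cite{ENO04} needed to define $\bD$, and two general theorems of Etingof and Ostrik \cite{EO04}, stated in Theorem~\ref{thm:EO}.

The statements proved here are known, and our contribution lies in the proofs. In particular, \eqref{eq:intro} follows from \cite[Theorem 5.8]{Shi23b} combined with \cite[Theorem 8.10.7]{EGNO15}. The arguments closest to ours concern a braided $\C$. The proof of \cite[Theorem 5.1]{ENO04} moves an object through Hom spaces with the braiding, and \cite[Appendix A.4]{Shi23b} compares the two actions on the dual of the canonical algebra by using its commutativity. See \cite[Theorem 5.14]{SS} for a proof with the Nakayama functor. Our observation is that the comparison of the two actions needs no braiding on $\C$, only a half-braiding on the object being moved. Our treatment of $\Theta$ is in the Morita-theoretic spirit of the Rosenberg--Zelinsky sequence for fusion categories \cite{GP,MN}.

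\subsection*{Organization of this paper}

Section~\ref{sec:prelim} fixes notation and states the results we quote. In Section~\ref{sec:radford} we recall the definition of the Radford object and prove \eqref{eq:intro}. In Section~\ref{sec:theta} we construct $\Theta$ and show that it is bijective. These two sections are independent of each other. Section~\ref{sec:main} combines them to prove the classification, and ends with two applications.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Conventions}

Throughout, $\C$ is a finite tensor category \cite{EGNO15} over an algebraically closed field $k$ of any characteristic, and we take it to be strict. We write $VW$ for the tensor product of objects $V$ and $W$. In a tensor product of morphisms, an object stands for its identity morphism.

The left dual of $V$ is $V^*$, with $\ev_V : V^* V \to \one$ and $\coev_V : \one \to V V^*$. We may assume that $S = (-)^*$ is strict monoidal and has the right duality ${}^*(-)$ as a strict inverse \cite[Lemma 5.4]{Shi15}. We abbreviate $S^n(V)$ to $V^{*n}$. For $f : V \to W$ we have
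\begin{equation}
  \label{eq:dual}
  \ev_W \circ (W^* \otimes f) = \ev_V \circ (f^* \otimes V),
\end{equation}
and this morphism determines $f$. If $\beta$ is an invertible object, then every morphism $V\beta \to W\beta$ equals $f \otimes \beta$ for a unique $f : V \to W$.

\subsection{The Drinfeld center and its twisted versions}

Let $G$ be an even power of $S$. An object of the \emph{twisted center} $\Z(\id, G)$ is a pair $\bbeta = (\beta, \tau)$, where $\beta \in \C$ and $\tau_V : \beta V \to G(V)\beta$ is natural in $V \in \C$ and satisfies
\begin{equation}
  \label{eq:mult}
  \tau_{\one} = \id, \qquad
  \tau_{VW} = (G(V) \otimes \tau_W) \circ (\tau_V \otimes W).
\end{equation}
By rigidity, $\tau$ is invertible. A morphism $(\beta, \tau) \to (\beta', \tau')$ is a morphism $f : \beta \to \beta'$ with $\tau'_V \circ (f \otimes V) = (G(V) \otimes f) \circ \tau_V$ for all $V$. We call $\bbeta$ \emph{invertible} if $\beta$ is invertible, and write $\Inv(\Z(\id, G))$ for the set of isomorphism classes of such objects. The \emph{square} of $\bbeta = (\beta, \tau) \in \Z(\id, S^2)$ is the object
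\begin{equation}
  \label{eq:square}
  S^2(\bbeta) \otimes \bbeta := (\beta^{**}\beta, \tau^{(2)}), \qquad
  \tau^{(2)}_V = (\tau_V^{**} \otimes \beta) \circ (\beta^{**} \otimes \tau_V),
\end{equation}
of $\Z(\id, S^4)$.

For $G = \id$ we get the Drinfeld center $\Z(\C)$. We write its objects as $\bX = (X, \sigma_X)$, with $\sigma_X(V) : XV \to VX$. Its tensor product is given by
\[
  \sigma_{XY}(V) = (\sigma_X(V) \otimes Y) \circ (X \otimes \sigma_Y(V)),
\]
and its braiding by $c_{\bX,\bY} = \sigma_X(Y)$. Duals and evaluations in $\Z(\C)$ are those of the underlying objects, and $\sigma_{X^*}(V^*) = \sigma_X(V)^*$. Thus $G$ also denotes a strict monoidal automorphism of $\Z(\C)$, and
\begin{equation}
  \label{eq:G-sigma}
  \sigma_{G(X)}(G(V)) = G(\sigma_X(V)).
\end{equation}
For a natural transformation $j$ between endofunctors of $\Z(\C)$, we write $j_X$ for $j_{\bX}$.

\subsection{The Drinfeld isomorphism}

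The Drinfeld isomorphism of $\Z(\C)$ is the natural isomorphism $u_X : \bX \to \bX^{**}$ determined by $\ev_{X^*} \circ (u_X \otimes X^*) = \ev_X \circ \sigma_X(X^*)$. Since $\sigma_X$ is natural on all of $\C$, we have
\begin{equation}
  \label{eq:rotate}
  \ev_{X^*} \circ (u_X \otimes p) = \ev_X \circ (p \otimes X) \circ \sigma_X(P)
\end{equation}
for every morphism $p : P \to X^*$ of $\C$. Naturality of $u$ with respect to $u_X$ gives $u_{X^{**}} = u_X^{**}$. We set
\begin{equation}
  \label{eq:w}
  w_X := (u_{X^*}^*)^{-1} \circ u_X = u_X^{**} \circ (u_{\,{}^*\!X}^*)^{-1} : \bX \to \bX^{*4}.
\end{equation}
The two expressions agree because $u_{\,{}^*\!X}^* : \bX^{**} \to \bX$ is natural with respect to $u_X$.

\subsection{The enveloping category}

Let $\E = \C \boxtimes \C^{\mathrm{rev}}$, where $\C^{\mathrm{rev}}$ is $\C$ with the reversed tensor product. In $\E$ we have
\begin{gather*}
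  (P \boxtimes Q) \otimes (P' \boxtimes Q') = PP' \boxtimes Q'Q, \\
  (P \boxtimes Q)^* = P^* \boxtimes {}^*Q, \qquad
  \ev_{P \boxtimes Q} = \ev_P \boxtimes \ev_{{}^*Q}, \\
  \Hom_{\E}(P \boxtimes Q, P' \boxtimes Q') = \Hom_{\C}(P, P') \otimes_k \Hom_{\C}(Q, Q').
\end{gather*}
Every object of $\E$ is a quotient of some $P \boxtimes Q$, and the simple objects are the $P \boxtimes Q$ with $P$ and $Q$ simple. The category $\C$ is an exact left $\E$-module category with $(P \boxtimes Q) \act V = PVQ$. It is also a left $\Z(\C)$-module category, with $\bX$ acting by $V \mapsto XV$.

\begin{theorem}[Etingof--Ostrik]
  \label{thm:EO}
  \leavevmode
  \begin{enumerate}
  \item[(a)] The functor $M \mapsto M \act (-)$ is an equivalence from $\E$ to the category of $k$-linear right exact $\Z(\C)$-module endofunctors of $\C$. For $M = P \boxtimes Q$, the module structure is $\sigma_X(P) \otimes VQ : X(PVQ) \to P(XV)Q$.
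  \item[(b)] Every object of $\C$ is a subquotient of $X$ for some $\bX \in \Z(\C)$.
  \end{enumerate}
\end{theorem}

Part (a) is the double centralizer theorem (\cite[Theorem 3.27]{EO04}, \cite[Theorem 7.12.11]{EGNO15}) for the $\E$-module category $\C$, whose dual category is $\Z(\C)$ \cite[Proposition 7.13.8]{EGNO15}. Part (b) is \cite[Proposition 3.39]{EO04}. It implies that two natural transformations between exact functors on $\C$ coincide if they agree at $X$ for every $\bX \in \Z(\C)$.

\section{The Radford isomorphism of a central object}
\label{sec:radford}

\subsection{The Radford object}

Let $K = \underline{\Hom}(\one, -) : \C \to \E$ be the right adjoint of $M \mapsto M \act \one$. We write $\hat{f} : M \to K(V)$ for the morphism adjoint to $f : M \act \one \to V$. The \emph{canonical algebra} is $A = K(\one)$, with multiplication $m$ and unit $\eta$. Each $K(V)$ is a right $A$-module, and $K$ is an $\E$-module functor. These structures are defined by the following rules, where $N \in \E$ and $a : N \act \one \to \one$:
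\begin{align}
  \label{eq:rule-right}
  M \otimes N \xrightarrow{\ \hat{f} \otimes \hat{a}\ } K(V) \otimes A \to K(V)
  & \quad \text{is adjoint to } f \circ (M \act a), \\
  \label{eq:rule-left}
  N \otimes M \xrightarrow{\ N \otimes \hat{f}\ } N \otimes K(V) \to K(N \act V)
  & \quad \text{is adjoint to } N \act f.
\end{align}
For $Z \in \C$, let $i_Z : Z^* \boxtimes Z \to A$ be adjoint to $\ev_Z$. This family is dinatural, $i_{\one} = \eta$, and $m \circ (i_Z \otimes i_W) = i_{WZ}$ by \eqref{eq:rule-right}.

The object $A^*$ is an $A^{**}$-$A$-bimodule, with actions
\[
  m^{\ddagger} = (\ev_{A^*} \otimes A^*) \circ (A^{**} \otimes m^*), \qquad
  m^{\dagger} = (A^* \otimes \ev_A) \circ (m^* \otimes A).
\]
The unit axiom of $A$ gives
\begin{equation}
  \label{eq:counit}
  \eta^* \circ m^{\ddagger} = \ev_{A^*}, \qquad \eta^* \circ m^{\dagger} = \ev_A.
\end{equation}

By \cite[Proposition 2.3]{ENO04}, $K$ is an equivalence from $\C$ to the category of right $A$-modules in $\E$. Hence there is an object $D \in \C$ with $K(D) \cong A^*$ as right $A$-modules, and $D$ is invertible \cite[Section 3]{ENO04}. We fix such an isomorphism and identify $K(D)$ with $A^*$. Since $m^{\ddagger}$ is right $A$-linear, there is a unique action $\rho : A^{**} \act D \to D$ such that $m^{\ddagger}$ is the composite
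\begin{equation}
  \label{eq:rho}
  A^{**} \otimes K(D) \to K(A^{**} \act D) \xrightarrow{\ K(\rho)\ } K(D).
\end{equation}
For $V \in \C$, the source of $(i_{V^{**}})^{**}$ is $V^{*5} \boxtimes V$. We define $\rho_V : V^{*5} D V \to D$ and $\delta_V : DV \to V^{*4} D$ by
\begin{equation}
  \label{eq:delta}
  \rho_V = \rho \circ \big( (i_{V^{**}})^{**} \act D \big)
  = (\ev_{V^{*4}} \otimes D) \circ (V^{*5} \otimes \delta_V).
\end{equation}
Dinaturality of $i$ makes $\delta$ natural. The module axioms for $\rho$ give $\rho_{\one} = \id$ and $\rho_{VW} = \rho_W \circ (W^{*5} \otimes \rho_V \otimes W)$, which is \eqref{eq:mult} for $\delta$.

\begin{definition}
  The \emph{Radford object} of $\C$ is $\bD = (D, \delta) \in \Z(\id, S^4)$.
\end{definition}

This is \cite[Definition 4.1]{Shi23b}, in the form written out in Appendix A.3 of that paper. Our $i_Z$ is denoted there by $\mathtt{i}_{Z^*}$.

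\subsection{A Frobenius form}

For $P, Q \in \C$ and $f : PQ \to D$, consider the adjoint morphism $\hat{f} : P \boxtimes Q \to K(D) = A^*$ and put
\[
  \lambda_{P,Q}(f) := \eta^* \circ \hat{f} : P \boxtimes Q \to \one \boxtimes \one.
\]
This is linear in $f$. For $a : P' \to P$ and $b : Q' \to Q$, naturality of the adjunction gives
\begin{equation}
  \label{eq:lambda-nat}
  \lambda_{P',Q'}\big( f \circ (a \otimes b) \big) = \lambda_{P,Q}(f) \circ (a \boxtimes b).
\end{equation}

\begin{lemma}
  \label{lem:form}
  For $f : PQ \to D$ and $Z, V \in \C$, we have
  \begin{align}
    \label{eq:right}
    \lambda_{PZ^*,\,ZQ}\big( f \circ (P \otimes \ev_Z \otimes Q) \big)
    & = \ev_A \circ (\hat{f} \otimes i_Z), \\
    \label{eq:left}
    \lambda_{V^{*5}P,\,QV}\big( \rho_V \circ (V^{*5} \otimes f \otimes V) \big)
    & = \ev_{A^*} \circ \big( (i_{V^{**}})^{**} \otimes \hat{f} \big).
  \end{align}
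  Moreover, if \eqref{eq:right} is zero for all $Z$, then $f = 0$.
\end{lemma}

\begin{proof}
  By \eqref{eq:rule-right}, the argument of $\lambda$ in \eqref{eq:right} is adjoint to $m^{\dagger} \circ (\hat{f} \otimes i_Z)$. By \eqref{eq:rule-left} and \eqref{eq:rho}, the argument of $\lambda$ in \eqref{eq:left} is adjoint to $m^{\ddagger} \circ ((i_{V^{**}})^{**} \otimes \hat{f})$. Both formulas now follow from \eqref{eq:counit}.

  For the last claim, choose an epimorphism $W \boxtimes Z \to A$. Its adjoint $WZ \to \one$ has the form $\ev_Z \circ (h \otimes Z)$, so the epimorphism factors through $i_Z$. Thus $i_Z$ is an epimorphism for this $Z$. Since the tensor product is exact, the vanishing of \eqref{eq:right} gives $\ev_A \circ (\hat{f} \otimes A) = 0$, and so $\hat{f} = 0$.
\end{proof}

\subsection{Evaluation at a central object}

The right-hand sides of \eqref{eq:right} and \eqref{eq:left} differ by a rotation, and \eqref{eq:rotate} expresses that rotation through a half-braiding. This determines $\delta_X$.

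\begin{theorem}
  \label{thm:key}
  For every $\bX \in \Z(\C)$, we have $\delta_X \circ \sigma_X(D) = w_X \otimes D$.
\end{theorem}

\begin{proof}
  Put $\bY = \bX^{*3}$ and $e = \ev_{X^{**}} \circ (Y \otimes u_X)$. Then $e : \bY \otimes \bX \to \one$ is a morphism of $\Z(\C)$. Let $N = Y \boxtimes X^{**}$ and $i = i_{X^{**}} : N \to A$, so that $N^* = Y^* \boxtimes X^*$ and $N^{**} = Y^{**} \boxtimes X$. Take any $f : PQ \to D$ and write
  \[
    i^* \circ \hat{f} = \sum_r p_r \boxtimes q_r,
    \qquad p_r : P \to Y^*, \quad q_r : Q \to X^*.
  \]
  We apply Lemma~\ref{lem:form} with $Z = X^{**}$ and $V = X$. By \eqref{eq:dual}, the two right-hand sides are $\ev_N \circ (i^* \hat{f} \otimes N)$ and $\ev_{N^*} \circ (N^{**} \otimes i^* \hat{f})$. Hence
  \begin{align*}
    \lambda_{PY,\,X^{**}Q}\big( f (P \otimes \ev_{X^{**}} \otimes Q) \big)
    & = \sum_r \ev_Y (p_r \otimes Y) \boxtimes \ev_{X^*} (X^{**} \otimes q_r), \\
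    \lambda_{Y^{**}P,\,QX}\big( \rho_X (Y^{**} \otimes f \otimes X) \big)
    & = \sum_r \ev_{Y^*} (Y^{**} \otimes p_r) \boxtimes \ev_X (q_r \otimes X).
  \end{align*}
  Precompose the first equation with $\sigma_Y(P) \boxtimes (u_X \otimes Q)\sigma_X(Q)^{-1}$, and the second with $(u_Y \otimes P) \boxtimes \id_{QX}$. By \eqref{eq:rotate} for $\bY$ and for $\bX$, both right-hand sides become $\sum_r \ev_{Y^*}(u_Y \otimes p_r) \boxtimes \ev_X(q_r \otimes X)$. By \eqref{eq:lambda-nat}, it follows that $\lambda_{YP,\,QX}$ takes the same value on the two morphisms
  \begin{equation}
    \label{eq:two}
    f \circ (P \otimes e \otimes Q) \circ \big( \sigma_Y(P) \otimes \sigma_X(Q)^{-1} \big)
    \quad \text{and} \quad
    \rho_X \circ (u_Y \otimes f \otimes X).
  \end{equation}
  Since $e$ is a morphism of $\Z(\C)$, we have
  \[
    (P \otimes e) \circ (\sigma_Y(P) \otimes X) = (e \otimes P) \circ (Y \otimes \sigma_X(P)^{-1}).
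  \]
  So the first morphism in \eqref{eq:two} equals
  \[
    (e \otimes f) \circ (Y \otimes \sigma_X(PQ)^{-1})
    = (e \otimes D) \circ (Y \otimes \sigma_X(D)^{-1}) \circ (Y \otimes f \otimes X).
  \]
  Therefore the morphism
  \[
    g := \rho_X \circ (u_Y \otimes DX) - (e \otimes D) \circ (Y \otimes \sigma_X(D)^{-1}) : YDX \to D
  \]
  satisfies $\lambda_{YP,\,QX}(g \circ (Y \otimes f \otimes X)) = 0$ for all $P$, $Q$ and $f$. For $Z \in \C$, take $P = DZ^*$, $Q = Z$ and $f = D \otimes \ev_Z$. The last claim of Lemma~\ref{lem:form}, applied to $g : (YD)X \to D$, shows that $g = 0$.

  Write $\delta_X \circ \sigma_X(D) = \Delta \otimes D$ with $\Delta : X \to X^{*4}$. By \eqref{eq:delta}, the equation $g \circ (Y \otimes \sigma_X(D)) = 0$ reads
  \[
    \ev_{Y^*} \circ (u_Y \otimes \Delta) = \ev_{X^{**}} \circ (Y \otimes u_X).
  \]
  As $u_Y = (u_{X^*}^*)^*$, the left-hand side is $\ev_{X^{**}} \circ (Y \otimes u_{X^*}^* \Delta)$ by \eqref{eq:dual}. Thus $u_{X^*}^* \circ \Delta = u_X$, that is, $\Delta = w_X$.
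\end{proof}

\section{Invertible objects of twisted centers}
\label{sec:theta}

\subsection{The map $\Theta$}

Let $G$ be $S^2$ or $S^4$. We write $\Nat_{\otimes}(\id_{\Z(\C)}, G)$ for the set of monoidal natural transformations from $\id$ to $G$ on $\Z(\C)$. By rigidity, all of them are invertible. For an invertible object $\bbeta = (\beta, \tau)$ of $\Z(\id, G)$ and $\bX \in \Z(\C)$, define $\Theta(\bbeta)_X : X \to G(X)$ by
\begin{equation}
  \label{eq:Theta}
  \Theta(\bbeta)_X \otimes \beta = \tau_X \circ \sigma_X(\beta).
\end{equation}
This is the map of \cite[Theorem 5.3]{Shi23b}. The next theorem is a case of \cite[Theorem 4.1]{Shi23a}, which we prove anew.

\begin{theorem}
  \label{thm:Theta}
  $\Theta$ is a bijection from $\Inv(\Z(\id, G))$ to $\Nat_{\otimes}(\id_{\Z(\C)}, G)$.
\end{theorem}

\begin{proof}
  \emph{The map is well defined.} The family $j = \Theta(\bbeta)$ is natural in $\bX$, satisfies $j_{\one} = \id$, and depends only on the isomorphism class of $\bbeta$. By \eqref{eq:mult} and \eqref{eq:Theta},
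  \begin{equation}
    \label{eq:module}
    \tau_{XV} \circ (\sigma_X(\beta) \otimes V) = j_X \otimes \tau_V
    \qquad (\bX \in \Z(\C),\ V \in \C).
  \end{equation}
  Taking $V = Y$ for $\bY \in \Z(\C)$ and precomposing with $X \otimes \sigma_Y(\beta)$ gives $j_{XY} = j_X \otimes j_Y$. Next, \eqref{eq:module} and the naturality and multiplicativity of $\tau$ and $\sigma_X$ give
  \begin{align*}
    \big( G(\sigma_X(V)) \otimes \beta \big) \circ (j_X \otimes \tau_V)
    & = \tau_{VX} \circ \sigma_X(\beta V) \\
    & = (G(V) \otimes \tau_X) \circ \sigma_X(G(V)\beta) \circ (X \otimes \tau_V) \\
    & = (G(V) \otimes j_X \otimes \beta) \circ \big( \sigma_X(G(V)) \otimes \beta \big) \circ (X \otimes \tau_V).
  \end{align*}
  Cancelling $X \otimes \tau_V$ and $\beta$, and using \eqref{eq:G-sigma}, we see that $j_X$ is a morphism of $\Z(\C)$.

  \emph{Surjectivity.} Let $j \in \Nat_{\otimes}(\id_{\Z(\C)}, G)$. The isomorphisms
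  \[
    j_X \otimes G(V) : X\,G(V) \to G(XV)
  \]
  make $G$ a $\Z(\C)$-module endofunctor $G_j$ of $\C$. By Theorem~\ref{thm:EO}(a), $G_j \cong M \act (-)$ for some $M \in \E$, and then $M \act \one \cong \one$. The functor $(-) \act \one$ is exact and sends simple objects to nonzero objects, so $M$ is simple. Hence $M \cong \beta \boxtimes \gamma$ with $\beta\gamma \cong \one$. Both $\beta$ and $\gamma$ have Frobenius--Perron dimension one, so they are invertible. We thus have a natural isomorphism $\xi_V : \beta V \gamma \to G(V)$ such that
  \begin{equation}
    \label{eq:xi}
    \xi_{XV} \circ (\sigma_X(\beta) \otimes V\gamma) = j_X \otimes \xi_V.
  \end{equation}
  Define $\tau_V : \beta V \to G(V)\beta$ by $\tau_V \otimes \gamma = (G(V) \otimes \xi_{\one}^{-1}) \circ \xi_V$. Then $\tau$ is natural, $\tau_{\one} = \id$, and \eqref{eq:xi} becomes \eqref{eq:module}. The case $V = \one$ of \eqref{eq:module} is $\tau_X \circ \sigma_X(\beta) = j_X \otimes \beta$. Substituting this back into \eqref{eq:module} and cancelling $\sigma_X(\beta) \otimes V$, we get
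  \[
    \tau_{XV} = (G(X) \otimes \tau_V) \circ (\tau_X \otimes V)
    \qquad (\bX \in \Z(\C),\ V \in \C).
  \]
  By Theorem~\ref{thm:EO}(b), this holds with $X$ replaced by any object of $\C$. So $(\beta, \tau)$ is an invertible object of $\Z(\id, G)$, and $\Theta(\beta, \tau) = j$.

  \emph{Injectivity.} Suppose that $\Theta(\beta, \tau) = \Theta(\beta', \tau') = j$. By \eqref{eq:module}, the morphisms $(G(V) \otimes \coev_{\beta}^{-1}) \circ (\tau_V \otimes \beta^*)$ form an isomorphism of module functors from $(\beta \boxtimes \beta^*) \act (-)$ to $G_j$. The same holds for $\beta'$. By Theorem~\ref{thm:EO}(a), we have $\beta \boxtimes \beta^* \cong \beta' \boxtimes \beta'^*$, so there is an isomorphism $f : \beta \to \beta'$ in $\C$. For $\bX \in \Z(\C)$,
  \begin{align*}
    \tau'_X \circ (f \otimes X) \circ \sigma_X(\beta)
    & = \tau'_X \circ \sigma_X(\beta') \circ (X \otimes f) \\
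    & = j_X \otimes f
      = (G(X) \otimes f) \circ \tau_X \circ \sigma_X(\beta).
  \end{align*}
  After cancelling $\sigma_X(\beta)$, Theorem~\ref{thm:EO}(b) shows that $f$ is a morphism of $\Z(\id, G)$.
\end{proof}

\subsection{Squares}

\begin{lemma}
  \label{lem:square}
  Let $\bbeta = (\beta, \tau) \in \Z(\id, S^2)$ be invertible, and let $j = \Theta(\bbeta)$. Then $\Theta(S^2(\bbeta) \otimes \bbeta)_X = j_X^{**} \circ j_X$ for all $\bX \in \Z(\C)$.
\end{lemma}

\begin{proof}
  We have
  \begin{align*}
    \tau^{(2)}_X \circ \sigma_X(\beta^{**}\beta)
    & = \big( \tau_X^{**} \circ (\beta^{**} \otimes j_X) \circ \sigma_X(\beta^{**}) \big) \otimes \beta \\
    & = \big( \tau_X^{**} \circ \sigma_X(\beta)^{**} \circ (j_X \otimes \beta^{**}) \big) \otimes \beta
      = (j_X^{**} \circ j_X) \otimes \beta^{**}\beta.
  \end{align*}
  The first equality follows from \eqref{eq:square} and \eqref{eq:Theta}. The second uses \eqref{eq:G-sigma} and the fact that $j_X$ is a morphism of $\Z(\C)$. The third is the double dual of \eqref{eq:Theta}.
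\end{proof}

\section{Ribbon structures of the Drinfeld center}
\label{sec:main}

\subsection{Ribbon pivotal structures}

The pivotal structures of $\Z(\C)$ are the elements of $\Nat_{\otimes}(\id_{\Z(\C)}, S^2)$.

\begin{definition}[{\cite[Definition 5.1]{Shi23b}}]
  A pivotal structure $j$ of $\Z(\C)$ is \emph{ribbon} if $j_X^{**} \circ j_X = w_X$ for all $\bX \in \Z(\C)$.
\end{definition}

For completeness we include the elementary link with \eqref{eq:twist}; see \cite[Lemma 5.2]{Shi23b}.

\begin{lemma}
  \label{lem:ribbon}
  The map $j \mapsto u^{-1} j$ is a bijection from the ribbon pivotal structures of $\Z(\C)$ to its ribbon structures.
\end{lemma}

\begin{proof}
  Let $j : \id \to S^2$ be a natural isomorphism on $\Z(\C)$, and put $\theta = u^{-1} j$. We have $u_{XY} = (u_X \otimes u_Y) \circ (c_{\bY,\bX}\, c_{\bX,\bY})^{-1}$ by \cite[Proposition 8.9.3]{EGNO15}. So $\theta$ satisfies the first equation of \eqref{eq:twist} if and only if $j$ is monoidal. In that case $j_{X^*} = (j_X^*)^{-1}$ \cite[Appendix A]{Sch04}. From this and the naturality of $j$, we get
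  \[
    (\theta_{X^*})^* = (j_X^{**})^{-1} \circ (u_{X^*}^*)^{-1}, \qquad
    \theta_X^{**} = j_X \circ \theta_X \circ j_X^{-1} = j_X \circ u_X^{-1}.
  \]
  Hence $\theta_{X^*} = \theta_X^*$ if and only if $j_X^{**} \circ j_X = (u_{X^*}^*)^{-1} \circ u_X = w_X$.
\end{proof}

\subsection{The classification}

\begin{theorem}[{Shimizu \cite[Theorem 5.4]{Shi23b}}]
  \label{thm:main}
  Let $\C$ be a finite tensor category with Radford object $\bD$. The map
  \[
    \Theta : \Inv(\Z(\id, S^2)) \to \Nat_{\otimes}(\id_{\Z(\C)}, S^2)
  \]
  is bijective, and it carries the subset
  \[
    \big\{ [\bbeta] \in \Inv(\Z(\id, S^2)) \;\big|\; S^2(\bbeta) \otimes \bbeta \cong \bD \big\}
  \]
  onto the set of ribbon pivotal structures of $\Z(\C)$. Consequently, $[\bbeta] \mapsto u^{-1}\Theta(\bbeta)$ is a bijection from this subset to the set of ribbon structures of $\Z(\C)$.
\end{theorem}

\begin{proof}
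  Bijectivity is Theorem~\ref{thm:Theta} for $G = S^2$. Theorem~\ref{thm:key} says that $\Theta(\bD) = w$. By Lemma~\ref{lem:square}, the pivotal structure $\Theta(\bbeta)$ is therefore ribbon if and only if
  \[
    \Theta(S^2(\bbeta) \otimes \bbeta) = \Theta(\bD).
  \]
  By Theorem~\ref{thm:Theta} for $G = S^4$, this is equivalent to $S^2(\bbeta) \otimes \bbeta \cong \bD$. The last assertion follows from Lemma~\ref{lem:ribbon}.
\end{proof}

\subsection{Applications}

A pivotal structure $p$ of $\C$ is \emph{spherical} in the sense of \cite{DSPS} if $D \cong \one$ and, under this identification, $\delta_V = p_V^{**} \circ p_V$ for all $V$. Then $(\one, p)$ is a square root of $\bD$, and we recover \cite[Theorem 5.11]{Shi23b}.

\begin{corollary}
  If $\C$ has a spherical pivotal structure $p$, then $\theta_X = u_X^{-1} \circ p_X$ is a ribbon structure of $\Z(\C)$, and $\Z(\C)$ is a modular tensor category.
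\end{corollary}

\begin{proof}
  We have $\Theta(\one, p)_X = p_X$, so the first claim follows from Theorem~\ref{thm:main}. The braiding of $\Z(\C)$ is non-degenerate by \cite[Proposition 4.4]{ENO04} and \cite[Theorem 1.1]{Shi19}.
\end{proof}

\begin{remark}
  Suppose that $\C$ itself has a braiding $c$. Applying Theorem~\ref{thm:key} to the central object $(X, c_{X,-})$ gives $\delta_X = (w_X \otimes D) \circ c_{X,D}^{-1}$ for all $X \in \C$, where $w$ is now formed from the Drinfeld isomorphism of $\C$. So the formula for the Radford isomorphism of a braided category, which is an input to the proof in \cite{Shi23b}, is here a special case of Theorem~\ref{thm:key}.
\end{remark}

\end{document}
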